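\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{observation}{Observation}

\DeclareMathOperator{\Lk}{Lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[$2$-complexes that need many pages]{Embeddable $2$-complexes that need arbitrarily many pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $2$-complexes that PL embed in $\R^4$ but have no embedding with the $1$-skeleton in a hyperplane and each $2$-cell on one side of it. This confirms a suspicion of Georgakopoulos and Winter, both for general complexes and for full complexes of $4$-flat graphs. We show moreover that no fixed number of half-spaces is enough: $4$-flat graphs with $n$ vertices and treewidth $5$ can require a number of half-spaces proportional to $\log n$, and this rate is optimal for bounded treewidth. For two half-spaces we also give a simplicial example with $49$ vertices.
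\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Bernhart and Kainen in 1979 studied how many pages are needed to draw a graph in a book, with the vertices on the binding and each edge in a single page (\cite{BK}). One page suffices exactly for the outerplanar graphs. Two pages form a plane, but they suffice only for subgraphs of Hamiltonian planar graphs, so some planar graphs need more. They never need many more. Buss and Shor showed that nine pages are enough for every planar graph (\cite{BS}), and Yannakakis lowered this to four (\cite{Y}). There is also a bound that depends only on the treewidth of the graph (\cite{GH}).

The same questions can be asked about $2$-complexes in $\R^4$. Let the \emph{book with $k$ pages} be the union of $k$ copies of the closed half-space $\R^3\times[0,\infty)$, glued along their common boundary $\R^3$, which is called the \emph{binding}. A \emph{$k$-page embedding} of a $2$-dimensional CW complex is an embedding in this book that sends the $1$-skeleton into the binding and each $2$-cell into a single page. The book with two pages is $\R^4$.

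The role of planar graphs is played by van der Holst's $4$-flat graphs (\cite{vdH}). The \emph{full complex} $X(G)$ of a graph $G$ is obtained by attaching a $2$-cell along every cycle of $G$, and $G$ is \emph{$4$-flat} if $X(G)$ PL embeds in $\R^4$. Georgakopoulos and Winter, building on \cite{vdH}, showed that $X(G)$ has a $1$-page embedding exactly when $G$ is linklessly embeddable (Theorem 5.5 in \cite{GW}).\footnote{In \cite{GW}, embeddings with one and two pages are called \emph{$+$-sliced} and \emph{$\pm$-sliced}.} They left the case of two pages open. They suspected that some embeddable $2$-complex, and even the full complex of some $4$-flat graph, has no $2$-page embedding, but knew of no example (Section 5 of \cite{GW}).

In this paper we give such examples. It turns out that the analogy with planar graphs breaks down entirely: neither $4$-flatness nor bounded treewidth, nor the two together, bounds the number of pages.

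\subsection*{Main result}
Our graphs are built by substituting one small graph into itself. Let $\Lambda$ be the graph with vertices $x,v,y,1,2,3,4,5$ and the following $20$ edges:
\begin{itemize}
\item[.] the edge $xv$,
\item[.] the four edges $v1$, $v2$, $v3$, $v4$,
\item[.] the fifteen edges of the complete graph on $y,1,2,3,4,5$.
\end{itemize}
We define graphs $\Gamma_j$, each with two distinguished vertices called its \emph{terminals}, and graphs $G_j$ as follows.
\begin{itemize}
\item[.] $\Gamma_0$ is a single edge, and its ends are its terminals.
\item[.] $\Gamma_{j+1}$ is obtained from $\Lambda$ by replacing every edge with a copy of $\Gamma_j$, whose terminals are identified (in either order) with the ends of that edge. The terminals of $\Gamma_{j+1}$ are $x$ and $y$.
\item[.] For $j\geq1$, the graph $G_j$ is $\Gamma_j$ together with one more edge joining its terminals.
\end{itemize}

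\begin{theorem}\label{main}
For every $j\geq1$, the graph $G_j$ is $4$-flat, has at most $20^j$ vertices and has treewidth $5$. If $X(G_j)$ has a $k$-page embedding, even a topological one, then
\[k\;\geq\;1+\frac{j}{160}.\]
In particular, for $j>160$ the complex $X(G_j)$ PL embeds in $\R^4$ but has no $2$-page embedding.
\end{theorem}

We will prove Theorem \ref{main} in Section \ref{examples}. Informally, a cycle that travels through a copy of $\Lambda$ can choose between two detours, and the choice changes its linking number with another cycle in that copy. A cycle with many such choices is unlikely to be unlinked from all of these other cycles at once, and this keeps it out of their pages.

Running one $2$-cell past several complete complexes, each of which forces an odd linking number, is the device behind the non-embeddable complexes of Freedman, Krushkal and Teichner (\cite{FKT}) and of Avramidi and Nguyen-Phan (\cite{AN}). Stringing cycles together to produce one cycle that links many others is familiar from spatial graph theory (see \cite{FMN}). We combine these ideas with the Littlewood--Offord inequality.

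The growth rate in Theorem \ref{main} is the right one.

\begin{theorem}\label{upper}
If a graph $G$ has $n$ vertices and treewidth at most $t$, then $X(G)$ has a PL embedding with $(t+1)(\lfloor\log_2 n\rfloor+1)$ pages.
\end{theorem}

This is proved in Section \ref{enough}. So the largest number of pages needed by a $4$-flat graph with at most $n$ vertices and treewidth at most $5$ is of order exactly $\log n$. We do not know what happens when the treewidth is unrestricted.

\begin{question}
Do $O(\log n)$ pages suffice for the full complex of every $4$-flat graph with $n$ vertices?
\end{question}

\subsection*{On Section \ref{simplicial}}
The complexes in Theorem \ref{main} are large, and the proof uses $2$-cells with long boundaries. To rule out two pages, triangles are enough. In Section \ref{simplicial} we show, by a different argument, that the $2$-skeleton of a certain triangulation of $\mathbb S^4$ with $49$ vertices has no $2$-page embedding. This is Theorem \ref{small}.

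\medskip
All graphs in this paper are finite and simple. A \emph{cycle} in a graph is a subgraph homeomorphic to a circle, and \emph{disjoint} subgraphs have no vertex in common.

\section{On pages and linking numbers}\label{background}
In this section we turn a book embedding into a coloring of the cycles of a spatial graph. Then we recall the two classical facts that we will apply to such colorings.

\subsection{Coloring the cycles}
Let $G$ be a graph that is PL embedded in $\R^3$. A coloring of the set of cycles of $G$ is \emph{proper} if $\Lk(C,C')=0$ whenever $C$ and $C'$ are disjoint cycles of the same color. Here $\Lk$ is the integer linking number. Whether it vanishes does not depend on orientations.

\begin{lemma}\label{coloring}
If $X(G)$ has a topological $k$-page embedding, then some PL embedding of $G$ in $\R^3$ has a proper coloring with $k$ colors.
\end{lemma}

\begin{proof}
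Color each cycle by a page that contains its $2$-cell. Two disjoint cycles of the same color bound disjoint disks in $\R^3\times[0,\infty)$. Their linking number is the intersection number of these disks, so it is zero. Now replace the embedding of $G$ in the binding by a PL embedding that is uniformly close to it. If it is close enough, none of the finitely many linking numbers changes.
\end{proof}

\subsection{The graph $K_6$ needs more than one page}
The only source of linking that we use for Theorem \ref{main} is the following.

\begin{theorem}[Conway--Gordon \cite{CG}, Sachs \cite{Sachs}]\label{CG}
For every PL embedding of $K_6$ in $\R^3$, there are two disjoint triangles of $K_6$ whose images have odd linking number.
\end{theorem}

By Lemma \ref{coloring}, it follows that $X(K_6)$ has no $1$-page embedding. To get further we need to control \emph{which} color one of the two linked cycles has. We will do this by making the cycle link other cycles of all the colors that we want it to avoid.

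\subsection{Many detours make zero unlikely}
A detour that is taken to change one linking number may change all the others in ways that we cannot predict. The next lemma says that this does not matter if there are many detours.

\begin{lemma}\label{LO}
Let $a_0,a_1,\dots,a_m\in\R^d$, and suppose that exactly $n$ of the vectors $a_1,\dots,a_m$ are nonzero. If $\epsilon$ is chosen uniformly from $\{0,1\}^m$, then the probability that $a_0+\sum_i\epsilon_ia_i=0$ is at most $1/\sqrt{n+1}$.
\end{lemma}

\begin{proof}
We may assume that $n\geq1$. Apply a linear functional that is nonzero on every nonzero $a_i$. Erd\H{o}s's form of the Littlewood--Offord inequality (\cite{Erdos}) says that, among the $2^n$ subset sums of $n$ nonzero real numbers, at most $\binom{n}{\lfloor n/2\rfloor}$ take any given value. With $r=\lceil n/2\rceil$, the probability is therefore at most
\[2^{-n}\binom{n}{\lfloor n/2\rfloor}=\prod_{i=1}^r\frac{2i-1}{2i}\;\leq\;\prod_{i=1}^r\sqrt{\frac{2i-1}{2i+1}}=\frac1{\sqrt{2r+1}}\;\leq\;\frac1{\sqrt{n+1}}.\qedhere\]
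\end{proof}

\section{Some $4$-flat graphs (that need many pages)}\label{examples}
We first check that $X(G_j)$ embeds in $\R^4$. Then we introduce a weight that measures how many colors remain available to a cycle, and show that it drops by a fixed amount with each substitution. Theorem \ref{main} follows at the end of the section.

\subsection{The graph $G_j$ is $4$-flat}\label{flat}
We use two known results.
\begin{itemize}
\item[.] The graph $K_7-e$, obtained by deleting one edge from $K_7$, is $4$-flat (\cite{vdH}; see also Section 2 of \cite{GW}).
\item[.] Clique sums along cliques with at most three vertices preserve $4$-flatness (\cite{GW}).
\end{itemize}
Subgraphs of $4$-flat graphs are clearly $4$-flat. So if we glue two $4$-flat graphs along an edge and then delete that edge, the result is $4$-flat. We call this operation a \emph{$2$-sum}.

Take the complete graph on $v,y,1,\dots,5$ and delete the edge $v5$. The $2$-sum of this copy of $K_7-e$ with the triangle $vxy$, along the edge $vy$, is $G_1$. Next, $G_{j+1}$ is obtained from $G_1$ by twenty $2$-sums, in which a copy of $G_j$ is glued to each edge of $\Lambda$ along the edge joining its terminals. By induction, every $G_j$ is $4$-flat.

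The graph $K_7-e$ has treewidth $5$, and a $2$-sum of graphs of treewidth at most $5$ has treewidth at most $5$. Since $G_j$ contains a subdivision of $K_6$, its treewidth is exactly $5$. Finally, $G_j$ has $2+6(20^j-1)/19\leq 20^j$ vertices.

\subsection{Chains and their weights}\label{chains}
From now on, fix a PL embedding of $G_j$ in $\R^3$ and a proper coloring of its cycles with the colors $1,\dots,k$.

The copies of $\Gamma_i$, for $0\leq i\leq j$, that appear in the construction of $G_j$ will be called the \emph{blocks of level $i$}. A block of level $i+1$ is a union of twenty blocks of level $i$, one for each edge of $\Lambda$. These meet only at their terminals.

A \emph{chain} in a block $B$ is a subgraph $R=H_1\cup\dots\cup H_r$ of $B$, together with distinct vertices $z_0,\dots,z_r$, such that
\begin{itemize}
\item[.] $z_0$ and $z_r$ are the terminals of $B$,
\item[.] each $H_l$ is either a path from $z_{l-1}$ to $z_l$ or a cycle containing both of them,
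\item[.] $H_l\cap H_{l+1}=\{z_l\}$, and pieces that are not consecutive are disjoint.
\end{itemize}
The pieces that are cycles are the \emph{beads} of $R$. Choosing one of the two arcs from $z_{l-1}$ to $z_l$ in each bead $H_l$ gives a path between the terminals, which we call a \emph{strand} of $R$. A chain with $m$ beads has $2^m$ strands.

For a color $s$, let $\mathcal C_s(R)$ be the set of cycles of color $s$ that lie in $B$ and are disjoint from $R$. These cycles avoid the terminals of $B$. Let $n_s(R)$ be the number of beads of $R$ that have nonzero linking number with at least one member of $\mathcal C_s(R)$. Set
\[w_s(R)=\frac1{\sqrt{n_s(R)+1}}\qquad\text{and}\qquad W(R)=\sum_{s=1}^k w_s(R).\]
We call $W(R)$ the \emph{weight} of $R$. Its meaning is explained by the following lemma.

\begin{lemma}\label{strands}
Let $R$ be a chain in a block $B$. Let $Z$ be a path in $G_j$ that joins the terminals of $B$ and has nothing else in common with $B$. If $P$ is a uniformly random strand of $R$, then the cycle $P\cup Z$ has color $s$ with probability at most $w_s(R)$.
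\end{lemma}

\begin{proof}
Orient $Z$ and the members of $\mathcal C_s(R)$, and orient every cycle $P\cup Z$ compatibly with $Z$. The members of $\mathcal C_s(R)$ are disjoint from $R\cup Z$. So each oriented cycle $C$ in $R\cup Z$ has a vector of linking numbers
\[\lambda(C)=\big(\Lk(C,C')\big)_{C'\in\mathcal C_s(R)}.\]
Fix a strand $P_0$, and let $\beta_1,\dots,\beta_m$ be the beads. Switching to the other arc of $\beta_l$ adds a suitably oriented copy of $\beta_l$ to the $1$-cycle $P_0\cup Z$. Hence
\[\lambda(P\cup Z)=\lambda(P_0\cup Z)+\sum_{l=1}^m\epsilon_l\,\lambda(\beta_l),\]
where $\epsilon$ is uniform in $\{0,1\}^m$. Exactly $n_s(R)$ of the vectors $\lambda(\beta_l)$ are nonzero. If $P\cup Z$ has color $s$, then $\lambda(P\cup Z)=0$ because the coloring is proper. Now apply Lemma \ref{LO}.
\end{proof}

We also need to know what happens when chains are placed end to end.

\begin{observation}
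Let $B$ be a block of level $i+1$, and let $R_1$ and $R_2$ be chains in two different blocks of level $i$ inside $B$. Suppose that a chain $R'$ in $B$ is made of $R_1$, $R_2$ and pieces that lie in the other eighteen blocks. A member of $\mathcal C_s(R_1)$ misses $R_1$ and avoids the terminals of its own block, so it misses all of $R'$. The same goes for $R_2$. Therefore
\begin{equation}\label{add}
n_s(R')\;\geq\; n_s(R_1)+n_s(R_2).
\end{equation}
\end{observation}

In terms of weights, this gives $w_s(R')\leq\frac12(w_s(R_1)+w_s(R_2))$ for every $s$. If $N=n_s(R_1)+n_s(R_2)$ is positive, we can do better:
\begin{equation}\label{gain}
w_s(R')\;\leq\;\frac1{\sqrt{N+1}}\;\leq\;\frac78\cdot\frac1{\sqrt{N/2+1}}\;\leq\;\frac78\cdot\frac{w_s(R_1)+w_s(R_2)}2.
\end{equation}
The second inequality holds because $(N+2)/(2N+2)\leq 3/4<(7/8)^2$ for $N\geq1$. The third is the convexity of $t\mapsto(t+1)^{-1/2}$.

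\subsection{Deep blocks contain light chains}

\begin{proposition}\label{light}
Every block of level $i$ contains a chain of weight at most $k-i/160$.
\end{proposition}

\begin{proof}
A block of level $0$ is an edge, which is a chain of weight $k$. Suppose that the statement holds for level $i$, put $A=k-i/160$, and let $B$ be a block of level $i+1$. For each edge $e$ of $\Lambda$, let $B_e$ be the corresponding block of level $i$ in $B$. Choose a chain $R_e$ in $B_e$ with $W(R_e)\leq A$.

Write $R=R_{xv}$, and let $S$ be the set of colors $s$ with $n_s(R)\geq1$. We call the ten edges of $\Lambda$ with both ends in $\{1,\dots,5\}$ the \emph{inner} edges. There are two cases. In the first we lower the weight of the colors in $S$, and in the second we lower the weight of a new color.

\medskip
\noindent\emph{Case 1: some inner edge $e$ has $\sum_{s\in S}w_s(R_e)\geq1/10$.}

Write $e=ab$ with $a<b$. Then $a\neq5$, so $x,v,a,b,y$ is a path in $\Lambda$. Let $R'$ be the chain in $B$ that consists of $R$, a path from $v$ to $a$ in $B_{va}$, the chain $R_e$, and a path from $b$ to $y$ in $B_{by}$. For $s\in S$, inequality \eqref{gain} gives
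\[w_s(R')\;\leq\;\frac{w_s(R)+w_s(R_e)}2-\frac{w_s(R_e)}{16}.\]
For the other colors the same inequality holds without the last term. Summing over all colors, we get
\[W(R')\;\leq\;\frac{W(R)+W(R_e)}2-\frac1{16}\sum_{s\in S}w_s(R_e)\;\leq\; A-\frac1{160}.\]

\medskip
\noindent\emph{Case 2: every inner edge $e$ has $\sum_{s\in S}w_s(R_e)<1/10$.}

For each inner edge $e$, choose a strand $P_e$ of $R_e$, uniformly and independently. Each triangle $\tau$ on the vertices $1,\dots,5$ then gives a cycle $C_\tau$ in $B$, namely the union of the three strands chosen for its edges. Let $e$ be one of these edges. Fix the other two strands, and apply Lemma \ref{strands} to $R_e$ with $Z$ equal to their union. It shows that the color of $C_\tau$ lies in $S$ with probability less than $1/10$. There are ten triangles $\tau$, so for some choice of the strands \emph{none} of the cycles $C_\tau$ has its color in $S$. Fix such a choice.

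For each $a\in\{1,\dots,5\}$, choose also a path from $a$ to $y$ in $B_{ay}$. Together with the ten strands, these paths form a subdivision of $K_6$. By Theorem \ref{CG}, two disjoint triangles of this $K_6$ give cycles with odd linking number. One of the two triangles contains $y$, say it is $yab$ with $a<b$. Let $T$ be the corresponding cycle. The other cycle is one of the $C_\tau$, so its color $s_0$ is not in $S$.

Let $R'$ be the chain in $B$ that consists of $R$, a path from $v$ to $a$ in $B_{va}$, and the bead $T$, entered at $a$ and left at $y$. The cycle $C_\tau$ is disjoint from $R'$ and links $T$. So $n_{s_0}(R')\geq1$, whereas $n_{s_0}(R)=0$. By \eqref{add}, with the path in $B_{va}$ as the second chain, we also have $n_s(R')\geq n_s(R)$ for every $s$. Hence
\[W(R')\;\leq\; W(R)-\Big(1-\frac1{\sqrt2}\Big)\;\leq\; A-\frac1{160}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
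The first sentence of the theorem was proved in Section \ref{flat}. Suppose that $X(G_j)$ has a $k$-page embedding. Lemma \ref{coloring} gives a PL embedding of $G_j$ with a proper coloring by $k$ colors. By Proposition \ref{light}, the block $\Gamma_j$ contains a chain $R$ with $W(R)\leq k-j/160$.

Close up a random strand of $R$ with the edge of $G_j$ that joins the terminals. The resulting cycle has some color, so Lemma \ref{strands} gives
\[1\;\leq\;\sum_{s=1}^kw_s(R)\;\leq\; k-\frac j{160}.\]
This proves the theorem. \qed

\subsection*{What the proof uses}
We record two features of the argument.

\begin{remark}
Injectivity of the embedding played a very small part. The same bound holds for any continuous map from $X(G_j)$ to the book that sends $G_j$ into the binding, each $2$-cell into a page, and disjoint closed cells to disjoint sets.
\end{remark}

\begin{remark}
Although Theorem \ref{CG} is a statement modulo $2$, the rest of the proof needs integer linking numbers. Lemma \ref{LO} is false over $\Z/2$: if $a_0=0$ and all the other $a_i$ are equal to the same nonzero vector, then the sum vanishes half of the time, however large $n$ is.
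\end{remark}

\section{Logarithmically many pages are enough}\label{enough}
We now prove Theorem \ref{upper}. Georgakopoulos and Winter embed $2$-complexes whose cells all pass through one vertex by means of a cone in a half-space (Section 3 of \cite{GW}). We need a version of this in which the embedding of the graph is given in advance, so we include a proof.

\subsection{Cycles through one vertex fit in one page}

\begin{lemma}\label{cone}
Let $G$ be a graph that is PL embedded in the boundary of a PL $4$-ball $D$, and let $u$ be a vertex of $G$. Then the cycles of $G$ through $u$ bound PL disks whose interiors are pairwise disjoint and lie in the interior of $D$.
\end{lemma}

\begin{proof}
Remove from $\partial D$ the interior of a small cone neighborhood of $u$. Identify what is left with a cube $Q\subset\R^3$, in such a way that the finite set $F=G\cap\partial Q$ lies in the interior of the bottom face. A PL homeomorphism between the boundaries of two balls extends over the balls. So for any $\varepsilon>0$ we may identify
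\begin{align*}
D&=\big(Q\times[0,\varepsilon]\big)\;\cup\;u*\big(Q\times\{\varepsilon\}\big),\\
G&=\big((G\cap Q)\times\{0\}\big)\;\cup\;\big(F\times[0,\varepsilon]\big)\;\cup\;u*\big(F\times\{\varepsilon\}\big),
\end{align*}
where $u*$ denotes the cone with apex $u$.

A cycle $C$ through $u$ meets $Q$ in a polygonal arc $A_C$ with distinct ends $p,q\in F$. Choose generic upward pointing vectors $\xi_C\in\R^3$, one for each such cycle, and put
\[A_C(t)=[p,\,p+t\xi_C]\;\cup\;(A_C+t\xi_C)\;\cup\;[q+t\xi_C,\,q].\]
We claim that, for all small $t>0$, these are embedded arcs in $Q$ that meet $\partial Q$ and one another only at their ends. The assertion about $\partial Q$ holds because the $\xi_C$ point upward. For the rest, segments that are disjoint at $t=0$ stay disjoint for small $t$, and there are only three other cases.
\begin{itemize}
\item[.] A segment of $A_C$ and a segment of $A_{C'}$ that meet lie in a common plane. For $C\neq C'$ the vector $\xi_C-\xi_{C'}$ is transverse to this plane, so their translates are disjoint.
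\item[.] Let $d$ be the direction of the segment of $G\cap Q$ that starts at $p$. The leg $[p,p+t\xi_C]$ misses the translate of that segment by $t\xi_{C'}$ when $C\neq C'$, since $d,\xi_C,\xi_{C'}$ are linearly independent. When $C=C'$ it meets it only at $p+t\xi_C$.
\item[.] Two different legs that start at $p$ meet only at $p$.
\end{itemize}

Choose $\varepsilon$ so that the claim holds for $0<t\leq\varepsilon$. The union of the arcs $A_C(t)\times\{t\}$, for $0\leq t\leq\varepsilon$, is a PL disk made of a strip of parallelograms and two triangles. Adding the cone $u*(A_C(\varepsilon)\times\{\varepsilon\})$ gives a PL disk with boundary $C$. These disks have the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
We start with the usual construction of an elimination tree (see \cite{BGHK}). A graph with $n$ vertices and treewidth at most $t$ has a set of at most $t+1$ vertices whose removal leaves components with at most $n/2$ vertices each (\cite{RS}). Arrange this set in a path, hang the components below its last vertex, and repeat inside each component. This produces a rooted forest on the vertices of $G$ with at most
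\[h=(t+1)(\lfloor\log_2n\rfloor+1)\]
levels, in which every edge of $G$ joins a vertex to one of its ancestors.

Let $G(u)$ be the subgraph of $G$ induced on $u$ and its descendants. An edge that leaves $G(u)$ ends at a proper ancestor of $u$. So if $u$ is a vertex of a cycle $C$ that is as close to a root as possible, then $C\subset G(u)$. We call $u$ the \emph{top} of $C$.

Number the vertices in depth-first order, place the $i$-th vertex at $(i,i^2,i^3)$, and draw the edges straight. This embeds $G$ in the binding, because no four of these points are coplanar. The vertices of $G(u)$ have consecutive numbers. Hence, as $u$ runs over one level of the forest, the graphs $G(u)$ lie in the interiors of pairwise disjoint boxes $Q_u\subset\R^3$.

Use one page for each level. In the page for the level of $u$, apply Lemma \ref{cone} to $G(u)$ and the ball $Q_u\times[0,1]$ to fill the cycles whose top is $u$. The interiors of all the resulting disks miss the binding and one another. So we have an $h$-page PL embedding of $X(G)$. \qed

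\section{A simplicial complex with no $2$-page embedding}\label{simplicial}

\subsection{The complex}
The standard planar graph that needs three pages, the Goldner--Harary graph, comes from a small triangulation of $\mathbb S^2$ by placing a new vertex in every face. We do something similar in $\mathbb S^4$.

Let $L$ be the boundary of a triangle, let $M$ be the boundary of a tetrahedron, and let $\Sigma=L*M$ be their join. This is a PL triangulation of $\mathbb S^4$ with $7$ vertices, $30$ tetrahedra and $12$ four-dimensional simplices, which we call \emph{facets}. Its $2$-skeleton $\Sigma^2$ contains all $21$ edges on its vertices, and all $35$ triangles except the one bounded by $L$.

Subdivide $\Sigma$ stellarly at the barycenter $b_F$ of every facet $F$, and then at the barycenter $b_T$ of every tetrahedron $T$ of $\Sigma$. This leaves $\Sigma^2$ undivided. The new $4$-simplices are the joins $\tau*b_T*b_F$, where $\tau\subset T\subset F$ and $\tau$ is a triangle. Let $Y$ be the $2$-skeleton of this subdivision. It has $7+30+12=49$ vertices. Being a proper subcomplex of a PL $4$-sphere, it PL embeds in $\R^4$.

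\begin{theorem}\label{small}
The simplicial complex $Y$ has no $2$-page embedding, not even a topological one.
\end{theorem}

\subsection{Proof of Theorem \ref{small}}
In this subsection all chains are simplicial chains with coefficients in $\Z/2$, and linking numbers are taken modulo $2$.

For a triangle $\tau$ of $\Sigma$, let $\gamma_\tau$ be its link in the subdivision. This is the circle formed by the edges $b_Tb_F$ with $\tau\subset T\subset F$, and it is disjoint from $\Sigma^2$. Given an embedding of $Y$ in $\R^4$, every $2$-cycle $z$ of $\Sigma^2$ has a linking number with $\gamma_\tau$. We write $z(\tau)$ for the coefficient of $\tau$ in $z$.

\begin{lemma}\label{rigid}
For every topological embedding of $Y$ in $\R^4$, every $2$-cycle $z$ of $\Sigma^2$ and every triangle $\tau$ of $\Sigma$, we have $\Lk(z,\gamma_\tau)=z(\tau)$.
\end{lemma}

\begin{proof}
First suppose that $z(\tau)=0$. Write $z=\partial c$ for a $3$-chain $c$ of $\Sigma$. Then $c$ contains an even number of the tetrahedra that contain $\tau$. These tetrahedra are cyclically ordered. Any two consecutive ones lie in a common facet, which contains no others among them. After adding boundaries of such facets, we may therefore assume that no tetrahedron of $c$ contains $\tau$. For each tetrahedron $T$ of $c$, choose a vertex $u$ of $\tau$ that is not in $T$. The disk $u*\gamma_\tau\subset Y$ is disjoint from $\partial T$, so $\Lk(\partial T,\gamma_\tau)=0$. It follows that $\Lk(z,\gamma_\tau)=0$. By linearity, there is a constant $\kappa_\tau\in\Z/2$ such that
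\[\Lk(z,\gamma_\tau)=\kappa_\tau\,z(\tau)\qquad\text{for all $2$-cycles }z.\]

Next we show that $\kappa_\tau$ does not depend on $\tau$. For an edge $e$ of $\Sigma$ we have $\sum_{\tau\supset e}\gamma_\tau=0$, because a tetrahedron that contains $e$ has exactly two triangles that contain $e$. Let $T$ be such a tetrahedron, and let $\tau,\tau'$ be these two triangles. Taking the linking number of the sum with $\partial T$ gives $\kappa_\tau=\kappa_{\tau'}$. Any two triangles of $\Sigma$ are connected by a sequence of triangles in which consecutive ones lie in a common tetrahedron. So all the $\kappa_\tau$ are equal.

It remains to find one triangle with $\kappa_\tau=1$. Van Kampen showed that a generic PL map of the $2$-skeleton of the $6$-simplex to $\R^4$ has an odd number of intersection points between disjoint triangles (\cite{vK}; see also \cite{FKT}). Approximate the embedding of $\Sigma^2$ by a generic PL map, closely enough that disjoint simplices stay disjoint, and extend it generically over the missing triangle. Every intersection point that is counted lies on the missing triangle and on $M$. Therefore $\Lk(M,L)=1$.

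Now let $\tau$ be a triangle of $M$. For distinct vertices $p,q$ of $L$, write $b_p$ and $b_{pq}$ for the barycenters of $p*\tau$ and $pq*\tau$. The three triangles $p*q*b_{pq}$ and the six triangles $p*b_p*b_{pq}$ form an annulus in $Y$ with boundary $L+\gamma_\tau$. This annulus is disjoint from $M$. So $\kappa_\tau=\Lk(M,\gamma_\tau)=\Lk(M,L)=1$.
\end{proof}

Suppose that $Y$ has a $2$-page embedding. One of the two pages contains at least $17$ of the $34$ triangles of $\Sigma^2$. Their boundaries lie in the space of $1$-cycles of $K_7$, which has dimension $21-7+1=15$. So this page contains a nonzero $2$-cycle $z$ of $\Sigma^2$. Choose a triangle $\tau$ with $z(\tau)=1$. By Lemma \ref{rigid}, we have $\Lk(z,\gamma_\tau)=1$.

On the other hand, $\gamma_\tau$ lies in the binding. Its cone to an interior point of the other page meets the first page only in $\gamma_\tau$, so it misses $z$. Hence $\Lk(z,\gamma_\tau)=0$. This contradiction proves Theorem \ref{small}. \qed

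\medskip
This argument uses the fact that two pages make up $\R^4$, and it says nothing about three. So the simplicial form of the Buss--Shor theorem is not decided by our results.

\begin{question}
Is there a number $k$ such that every finite simplicial $2$-complex that PL embeds in $\R^4$ has a $k$-page embedding?
\end{question}

\begin{thebibliography}{99}

\bibitem{AN} G.~Avramidi and T.~T.~Nguyen-Phan, \emph{Fungible obstructions to embedding $2$-complexes}, arXiv:2105.10984.

\bibitem{BK} F.~Bernhart and P.~C.~Kainen, \emph{The book thickness of a graph}, J. Combin. Theory Ser. B \textbf{27} (1979), 320--331.

\bibitem{BGHK} H.~L.~Bodlaender, J.~R.~Gilbert, H.~Hafsteinsson and T.~Kloks, \emph{Approximating treewidth, pathwidth, frontsize, and shortest elimination tree}, J. Algorithms \textbf{18} (1995), 238--255.

\bibitem{BS} J.~F.~Buss and P.~W.~Shor, \emph{On the pagenumber of planar graphs}, Proc. 16th ACM Symposium on Theory of Computing (1984), 98--100.

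\bibitem{CG} J.~H.~Conway and C.~McA.~Gordon, \emph{Knots and links in spatial graphs}, J. Graph Theory \textbf{7} (1983), 445--453.

\bibitem{Erdos} P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{FMN} E.~Flapan, B.~Mellor and R.~Naimi, \emph{Intrinsic linking and knotting are arbitrarily complex}, Fund. Math. \textbf{201} (2008), 131--148.

\bibitem{FKT} M.~H.~Freedman, V.~S.~Krushkal and P.~Teichner, \emph{Van Kampen's embedding obstruction is incomplete for $2$-complexes in $\R^4$}, Math. Res. Lett. \textbf{1} (1994), 167--176.

\bibitem{GH} J.~L.~Ganley and L.~S.~Heath, \emph{The pagenumber of $k$-trees is $O(k)$}, Discrete Appl. Math. \textbf{109} (2001), 215--221.

\bibitem{GW} A.~Georgakopoulos and M.~Winter, \emph{On $2$-complexes embeddable in $4$-space, and the excluded minors of their underlying graphs}, arXiv:2408.12681.

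\bibitem{vdH} H.~van der Holst, \emph{Graphs and obstructions in four dimensions}, J. Combin. Theory Ser. B \textbf{96} (2006), 388--404.

\bibitem{vK} E.~R.~van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78 and 152--153.

\bibitem{RS} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. II. Algorithmic aspects of tree-width}, J. Algorithms \textbf{7} (1986), 309--322.

\bibitem{Sachs} H.~Sachs, \emph{On spatial representations of finite graphs}, Finite and infinite sets, Colloq. Math. Soc. J\'anos Bolyai \textbf{37}, North-Holland, 1984.

\bibitem{Y} M.~Yannakakis, \emph{Embedding planar graphs in four pages}, J. Comput. System Sci. \textbf{38} (1989), 36--67.

\end{thebibliography}

\end{document}
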